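# Loops and cusps: a short proof that forest dislocations act as friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dondl, Kurzke and Wojtowytsch showed that the gradient flows of the pinned Peierls–Nabarro energies do not converge to the gradient flow of their Γ-limit. The obstacles resist growth of the slipped region but exert almost no driving force. We give a short proof based on two explicit barriers, a loop around an obstacle and a cusp hanging from an obstacle. The proof needs fewer assumptions, determines the sharp time scale for a straight interface, and shows that no bounded force makes the slipped region grow.

## 1. Setting and results

Let $W\in C^{2,\gamma}(\mathbb R)$, $0<\gamma<1$, be 1-periodic, with $W(0)=0$ and $W\ge c\operatorname{dist}^2(\cdot,\mathbb Z)$. Write $\lambda=|\log\varepsilon|$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
$$Av(x)=-(-\Delta)^{1/2}v(x)=\frac1{4\pi}\int_{\mathbb R^2}\frac{v(x+y)+v(x-y)-2v(x)}{|y|^3}\,dy .$$
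On functions of one variable, $A$ has kernel $1/(\pi y^2)$.

The obstacles are closed discs of radius $\varepsilon$ with centres in a set $X=X_\varepsilon$. We study
$$c_\varepsilon\varepsilon\,u_t=\frac1\lambda\Big(Au-\frac1\varepsilon W'(u)\Big)+f\quad\text{off the obstacles},\qquad u=0\quad\text{on them}.\tag{1}$$
The force $f=f_\varepsilon$ is a constant, bounded as $\varepsilon\to0$. Solutions are bounded, continuous, and classical off the obstacles for $t>0$; see [3, Appendix] and [5] for the standard existence and regularity theory. Problems on the torus $\mathbb T=\mathbb R^2/a\mathbb Z^2$ are lifted periodically to the plane.

On the torus, (1) with $f=0$ is the gradient flow of
$$E_\varepsilon(u)=\frac1\lambda\Big(\frac1{8\pi}\int_{\mathbb T}\int_{\mathbb R^2}\frac{|u(x+y)-u(x)|^2}{|y|^3}\,dy\,dx+\frac1\varepsilon\int_{\mathbb T}W(u)\Big).$$
Suppose the centres are equidistributed and well separated, and $\frac\varepsilon\lambda\sum_{x\in X}\delta_x\rightharpoonup\Lambda\,dx$ with $\Lambda>0$. The Γ-limit of Garroni and Müller [7] is then, on indicator functions,
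$$E(1_S)=\frac1{2\pi}\operatorname{Per}(S)+\Lambda\alpha|S|.$$
Here $\alpha>0$ is the infimum of $\frac12\|(-\Delta)^{1/4}U\|_2^2+\int W(U)$ over $U\in1+H^{1/2}(\mathbb R^2)$ vanishing on the unit disc.

### Previous results

Without obstacles, González and Monneau [8] and Patrizi and Valdinoci [10] derived the motion of parallel interfaces, and Imbert and Souganidis [9] studied the mean curvature limit.

With obstacles, the best result I know is the main theorem of Dondl, Kurzke and Wojtowytsch [3, §2.3], made precise in their Theorems 4.3 and 4.5 and Corollary 4.7. It concerns perturbed square grids, under additional assumptions on $W$.

1. The flows converge neither to the gradient flow of $E$, on any time scale, nor to mean curvature flow.
2. A single aligned straight interface moves only after a rescaling of time. For the grid of spacing $\sqrt{\varepsilon/\lambda}$, the critical $c_\varepsilon$ lies between $\sqrt{\varepsilon\lambda}$ and $\sqrt{\varepsilon\lambda^3}$. Two sufficiently close aligned interfaces attract on the scale $c_\varepsilon=1/\lambda$, as if there were no obstacles.
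3. A force or curvature that acts to increase the slip must overcome the Garroni–Müller barrier, and the obstacles can prevent the motion. In particular, strips do not move for $0<f<f_0$, where $f_0=\Lambda\alpha$.

The summary in [3, §2.3] prints the threshold in item 2 as $\sqrt{\varepsilon/\lambda}$. That conflicts with their Theorem 4.3 and cannot hold, because the interface already moves at $c_\varepsilon=\sqrt{\varepsilon\lambda}$. We prove the statement with the logarithm in the numerator, and show that it is then sharp.

### The theorem

Put $d=\sqrt{\varepsilon/\lambda}$. We assume the following for a fixed constant $N$.

**(H1)** Every disc of radius $Nd$ contains a centre. The minimal distance between centres is $\gg\varepsilon$.

**(H2)** For some $d'$ with $\varepsilon^{2/3}\ll d'\ll1$, every disc of radius $d'$ contains at most $N$ centres. The first coordinates of the centres lie within $o(d')$ of a set $\Gamma\subset\mathbb R$ that has at most $N$ points in any interval of length $d'$.

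These hypotheses cover the configurations in the main theorem of [3]: perturbed grids, grids of rational slope, and finer grids with vacancies. For a grid of spacing comparable to $d$, take $d'=d$.

Let $u^0_\varepsilon$ be continuous, take values in $[0,1]$, and vanish on the obstacles. We call these data *prepared* for an open set $S$ if there is $\rho\ge1$ such that, for every $\nu>0$ and at all points with $\operatorname{dist}(x,\partial S)\ge\nu$,
$$u^0_\varepsilon\le C_\nu\varepsilon\quad\text{outside }S,\qquad u^0_\varepsilon\ge1-C_\nu\varepsilon-\Big(\frac{\rho\varepsilon}{\operatorname{dist}(x,X)}\Big)^3\quad\text{in }S.$$

The barriers are built from the layer solution of Cabré and Solà-Morales [1]; see also [8, Theorem 3.1]. This is a function $\phi$ on $\mathbb R$, with $\phi''$ bounded and Hölder continuous, such that
$$A\phi=W'(\phi),\qquad\phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(\infty)=1,\qquad0<\phi'(z)\le C\langle z\rangle^{-2}.$$
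Define
$$\mu=\Big(\int\phi'^2\Big)^{-1},\qquad S_r=\{\operatorname{dist}(x_1,a\mathbb Z)<r\},\qquad g_0(r)=-\frac1a\cot\frac{2\pi r}a .$$
The plane is the case $a=\infty$, where $S_r=\{|x_1|<r\}$ and $g_0(r)=-1/(2\pi r)$.

**Theorem.** Assume (H1) and (H2), and let $u_\varepsilon$ solve (1) with data prepared for $S$.

**(a) No advance.** For any $S$, $f$ and $c_\varepsilon$, we have $u_\varepsilon\to0$ locally uniformly outside $\overline S$, uniformly in $t\ge0$. This part does not need (H2).

**(b) One interface.** Let $S=\{x_1>0\}$, $f=0$, and $v_\varepsilon(s)=\varepsilon^2/(c_\varepsilon\lambda s^3)$. There are $c,C>0$ such that for every $t>0$, in $L^2_{\rm loc}$,
$$u_\varepsilon(t)\to0\ \text{ on }\{x_1<ct\liminf v_\varepsilon(d)\},\qquad u_\varepsilon(t)\to1\ \text{ on }\{x_1>Ct\limsup v_\varepsilon(d')\}.$$
Thus for $d'=d$ the speed has exact order $\sqrt{\varepsilon\lambda}/c_\varepsilon$. The displayed statement also holds for arbitrary scales $\varepsilon\ll d,d'\ll1$.

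**(c) Shrinking strips.** Let $S=S_{r_0}$, $0<r_0<a/2$. Then $u_\varepsilon(t)\to1_{S_{r(t)}}$ in $L^2_{\rm loc}$, uniformly in $t\ge0$, where $r(0)=r_0$ and

- $\dot r=\mu g_0(r)$, if $f=0$, $r_0<a/4$ and $c_\varepsilon=1/\lambda$;
- $\dot r=\mu f$, if $f<0$ is fixed and $c_\varepsilon=1$.

After extinction we set $r=0$. The same laws hold without obstacles.

**(d) Stationary strips.** Let $S=S_{r_0}$, $0<r_0<a/2$. Suppose that $f=0$ and $r_0>a/4$, or that $\lambda f\to+\infty$. Then $u_\varepsilon(t)\to1_S$ in $L^2_{\rm loc}$, uniformly in $t\ge0$, for every choice of $c_\varepsilon$.

Section 7 deduces items 1–3, with initial energies converging to $E$ as in [3]. Our normalisation differs from that of [3] by constant factors.

### What is new

The proof in [3] solves a constrained periodic cell problem and proves rearrangement, regularity and decay results for it. It then flattens the layer twice and glues in a cell solution of matching height at each obstacle. Here one explicit function is subtracted at every obstacle (Section 3). The periodicity of $W$ lets the same function work in both phases.

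The proof of pinning in [3] relies on the Γ-convergence theorem. Here it follows from a second explicit barrier (Section 6). The strips need only an approximate corrector, with no decay estimates.

The conclusions are also stronger. The additional assumptions on $W$ disappear. Part (b) closes the logarithmic gap, and (H2) reaches the range $d'\gg\varepsilon^{2/3}$ anticipated in [3]. Part (a) rules out the motion for large $f$ conjectured in [3, Figure 2].

## 2. Preliminaries

In Sections 2–6 we measure length in units of $\varepsilon$ and time in units of $c_\varepsilon\varepsilon^2\lambda$. The obstacles become a union $O$ of unit discs with centres in $Y=X/\varepsilon$. Put $l=d/\varepsilon$ and $l'=d'/\varepsilon$. Equation (1) becomes $F[u]=0$ off $O$, where
$$F[v]=Av-W'(v)+\sigma-v_t,\qquad\sigma=\varepsilon\lambda f.$$
For $x\notin O$ set
$$G[v](x)=\frac1{2\pi}\int_O\frac{v(y)}{|x-y|^3}\,dy.$$
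Constants $c,C>0$ do not depend on $\varepsilon$, which is always chosen small last. Our lower barriers are semiconvex in $x$ and our upper barriers are semiconcave. Hence $Av$ is defined pointwise, possibly as $+\infty$ or $-\infty$ respectively.

**Lemma 1 (comparison).** Let $v$ be such a function, bounded, continuous and $C^1$ in $t$.

- If $F[v]\ge0$ off $O$, $v\le0$ on $O$, and $v\le u$ initially, then $v\le u$.
- If $F[v]\le G[v]$ off $O$, $v\ge0$ on $O$, and $v\ge u$ initially, then $v\ge u$.

*Proof.* For the second statement, let $p=\nu e^{Ct}\langle x\rangle^{1/2}$ with $\nu>0$. The function $u-v-p$ is negative initially, on $O$, and near spatial infinity. Suppose it has a first zero. At that time it is at most $0$ everywhere and at most $-v$ on $O$. Hence $A(u-v-p)\le-G[v]$ at the zero, and
$$0\le(u-v-p)_t\le Ap+\|W''\|_\infty p-Cp.$$
This is impossible for large $C$, since $A\langle x\rangle^{1/2}$ is bounded. Let $\nu\to0$. For the first statement use $v-u-p$ and omit $G$. ∎

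By restarting the comparison, we may let a lower barrier jump downwards at discrete times. Also $Av-G[v]=A(v1_{O^c})$ off $O$. So a finite minimum of stationary functions satisfies $F\le G$ at a point whenever a function attaining the minimum there does.

Fix $\beta>0$ and a small $\eta>0$ such that $W''\ge\beta$ within distance $3\eta$ of $\mathbb Z$. Constant barriers give
$$-|\sigma|/\beta\le u\le1+|\sigma|/\beta.\tag{2}$$
The *core* is the interval $\{z:\eta<\phi(z)<1-\eta\}$. It lies in some $(-M,M)$, and $1_{\rm core}\le C\phi'$. For $0\le e\le2\eta$,
$$\pm\big(W'(\phi\pm e)-W'(\phi)\big)\ge(\beta-C1_{\rm core})\,e.\tag{3}$$
Finally, fix a smooth $Q:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$.

## 3. A loop around each obstacle

A circular dislocation loop tends to collapse. Held fixed, it is therefore a strict subsolution.

**Lemma 2.** For every $\rho\ge1$ there is a semiconcave function $w$ with
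$$\min\{1,\rho^3/|x|^3\}\le w\le C\langle x\rangle^{-3},\qquad-Aw-W'(-w)\ge cw\quad\text{on }\mathbb R^2.$$

*Proof.* Let $U(x)=\phi(|x|-R)$ with $R$ large. It is the supremum of the planar solutions $\phi(n\cdot x-R)$ over unit vectors $n$, so it is semiconvex. At $x=(|x|,0)$, subtracting the planar solution that touches $U$ gives
$$AU-W'(U)=\frac1{2\pi}\int\frac{\phi(|y|-R)-\phi(y_1-R)}{|x-y|^3}\,dy\ge0.$$
If $\big||x|-R\big|\le M$, keep only the region
$$2\sqrt R\le y_2\le R,\qquad R-\frac{y_2^2}{2R}\le y_1\le R-1.$$
There $|y|\ge R$, so the numerator is at least $\phi(0)-\phi(-1)$. Also $|x-y|\le2y_2$, and the $y_1$-interval has length at least $y_2^2/(4R)$. The integral is therefore at least $c\log R/R$.

Choose $\delta=C_1/R\ge\phi(-R/2)$, with $C_1$ independent of $R$, and put $w_1=1-U+\delta$. By periodicity and (3), for large $R$,
$$-Aw_1-W'(-w_1)\ge\beta\delta+\Big(c\frac{\log R}R-C\delta\Big)1_{\rm core}(|x|-R)\ge\beta\delta.$$

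To obtain decay, set
$$w_2=4\langle x/2R\rangle^{-3},\qquad w=\min\{w_1,w_2\}.$$
Differentiating the Poisson kernel gives $A\langle x\rangle^{-3}=\langle x\rangle^{-3}-3\langle x\rangle^{-5}$, so $Aw_2\le w_2/(2R)$. On $B_{2R}$ we have $w_2\ge\sqrt2>w_1$, and outside $B_{2R}$ we have $w_1\le\eta$. Thus wherever $w=w_2$ we have $w_2\le\eta$, and
$$-Aw_2-W'(-w_2)\ge\Big(\beta-\frac1{2R}\Big)w_2.$$
Since $Aw\le Aw_i$ wherever $w=w_i$, the differential inequality follows.

For the lower bound on $w$, note that $w_1\ge1$ on $B_{R/2}$, that $w_1\ge\delta\ge(2\rho/R)^3$ everywhere, and that $w_2\ge\min\{1,(2R/|x|)^3\}$. ∎

Put a loop around every obstacle:
$$\omega(x)=\sum_{y\in Y}w(x-y).$$
Summing over dyadic annuli with (H2) gives
$$\omega(x)\le C\big(\langle\operatorname{dist}(x,Y)\rangle^{-3}+l'^{-3}\big).\tag{4}$$
In particular $\omega\to0$ in $L^2_{\rm loc}$ in the original variables. By the separation in (H1), the same sum without the nearest centre is $o(1)$, uniformly in $x$. Since $w=w_2$ outside a compact set, $\omega$ is semiconcave and $A$ may be applied term by term.

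**Lemma 3.** Fix $\kappa>0$. Let $V=\phi(z)+o(1)$ uniformly, with $V$ of class $C^2$ in $x$ and $C^1$ in $t$. Suppose that $z=z(t,x)$ satisfies $|z|\to\infty$ uniformly on $\{\operatorname{dist}(x,Y)\le\kappa l'/2\}$. Then
$$F[V-\omega]\ge F[V]-Cl'^{-3}\phi'(z).$$

*Proof.* Since $W''$ is periodic and Hölder continuous,
$$|W'(p+q)-W'(p)-W'(q)|=\Big|\int_0^q\big(W''(p+s)-W''(s)\big)ds\Big|\le C\operatorname{dist}(p,\mathbb Z)^\gamma|q|.$$
At a given point, subtract the loops from $V$ one at a time, with the nearest one last. Before each step, the current value is within $\operatorname{dist}(V,\mathbb Z)+o(1)$ of $\mathbb Z$. Lemma 2 therefore gives
$$F[V-\omega]\ge F[V]+\big(c-C\operatorname{dist}(V,\mathbb Z)^\gamma-o(1)\big)\,\omega.$$
The last term can be negative only where $|z|\le C$. There $\phi'(z)\ge c$, and $\omega\le Cl'^{-3}$ by (4). ∎

If $V\le1$, then $V-\omega\le0$ on $O$, as Lemma 1 requires.

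As in [3], we keep moving fronts away from the centres by letting them jump over the columns of obstacles. Call $\xi>0$ *safe* if both $\xi$ and $-\xi$ have distance at least $\kappa l'$ from $\Gamma/\varepsilon$. Lemma 3 applies to straight fronts at $x_1=\pm\xi$ with $\xi$ safe, and on the torus to their periodic copies.

The unsafe part of $[0,s]$ has measure at most $C\kappa(s+l')$. For $s>0$, let $J(s)$ be the first point at which the safe part of $[0,J(s)]$ has measure $s$. Then $J(s)$ is safe, and $J$ has slope $1$ apart from discrete upward jumps. For small $\kappa$,
$$s\le J(s)\le(1+C\kappa)s+l'.\tag{5}$$

## 4. One interface: proof of (b)

Let $z=x_1-\xi(t)$ and $V^\pm=\phi(z)\pm e(t)$, where $e(t)=\sqrt\varepsilon\exp(-\beta t)$ absorbs the initial error, as in Fife and McLeod [6]. By (3),
$$F[V^-]\ge(\dot\xi-C_1e)\phi'(z),\qquad F[V^+]\le(\dot\xi+C_1e)\phi'(z).$$
Fix $\nu>0$.

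*Lower barrier.* Fix a small $\kappa$ and take $\xi=J(s)$, where
$$s(0)=\nu/\varepsilon,\qquad\dot s=C_1e+Cl'^{-3}.$$
Lemma 3 gives $F[V^--\omega]\ge0$, and the jumps of $V^-$ are downwards. Initially $V^-\le1-\sqrt\varepsilon$ everywhere and $V^-\le0$ for $x_1\le\nu/(2\varepsilon)$. The lower bound on $w$ then gives $V^--\omega\le u^0$. Hence $u\ge V^--\omega$.

*Upper barrier.* Put $D=C(l+|z|)$ with $C$ large. By (H1), at least $c(D/l)^2$ obstacles lie in $\{y_1\ge\xi\}$ within distance $D$ of $x$. On them $V^+\ge\frac12$, so
$$G[V^+]\ge\frac c{l^2(l+|z|)}\ge c_1l^{-3}\phi'(z).$$
Take
$$\xi(0)=-\nu/\varepsilon,\qquad\dot\xi=c_1l^{-3}-C_1e.$$
Then $F[V^+]\le G[V^+]$. Initially $V^+\ge\sqrt\varepsilon$ everywhere and $V^+\ge1$ for $x_1\ge-\nu/(2\varepsilon)$. Hence $u\le V^+$.

We have $\int_0^\infty e\,dt\to0$. In the original variables, the speeds $l^{-3}$ and $l'^{-3}$ become $v_\varepsilon(d)$ and $v_\varepsilon(d')$. Use (2) and (5), let $\varepsilon\to0$, and then let $\nu\to0$. ∎

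## 5. Strips: proof of (c) and (d)

Exact speeds require the corrector ansatz of [8]. An approximate corrector is enough. Let $L=A-W''(\phi)$ on $\mathbb R$, so that $L\phi'=0$.

**Lemma 4.** There are $\psi\in1/W''(0)+C_c^\infty(\mathbb R)$ for which $\|L\psi+1-\mu\phi'\|_\infty$ is arbitrarily small.

*Proof.* We must approximate $\mu\phi'-1+W''(\phi)/W''(0)$ uniformly by elements of $LC_c^\infty$. This function lies in $C_0(\mathbb R)$ and is orthogonal to $\phi'$. By Hahn–Banach, it suffices to show that a finite measure $p$ with $Lp=0$ is a multiple of $\phi'$.

The equation reads $|k|\hat p=-\widehat{W''(\phi)p}$. Its right side is bounded, so $p\in L^2$. Using it again gives $p\in H^1\subset C_0\cap C^{1/2}$. Up to sign, $p'$ is the Hilbert transform of the Hölder continuous $L^2$ function $W''(\phi)p$. So $p'$ is Hölder continuous and the equation holds pointwise.

Let $q=s\phi'-p$ with $s=\max_{[-M,M]}p/\phi'$. Then $q\ge0$ on $[-M,M]$, with a zero there. A negative minimum elsewhere would give $0\le Aq=W''(\phi)q<0$. So $q\ge0$ on $\mathbb R$. At its zero we have $Aq=0$, which forces $q\equiv0$. ∎

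We treat all cases together by setting
$$(\tau,g)=(\varepsilon,g_0)\ \text{ if }f=0,\qquad(\tau,g)=(|\sigma|,\operatorname{sign}f)\ \text{ if }\lambda|f|\to\infty.$$
In both cases $\varepsilon\le\tau\to0$ and $g'\ge0$.

Fix a compact interval $I\subset(0,a/2)$, and let $4\nu$ be its distance from $\{0,a/2\}$. Let $b(x_1)$ be the mollification of $\operatorname{dist}(x_1,(a/\varepsilon)\mathbb Z)$ by an even kernel of radius $\nu/\varepsilon$. For $r=\varepsilon\xi\in I$ put
$$z=\xi-b(x_1),\qquad e_0=\frac{A[\phi(z)]-W'(\phi(z))+\sigma}\tau-g(r).$$
Uniformly in $r\in I$,
$$e_0\text{ is bounded, and }e_0\to0\text{ where }z\text{ stays bounded}.\tag{6}$$

To prove this, first let $|z|\ge\nu/\varepsilon$. Then $W'(\phi(z))=O(\varepsilon)$. The second differences of $\phi(z)$ with step $|y|\le\nu/(2\varepsilon)$ are $O(\min\{y^2,\varepsilon^2|y|\})$, and longer steps contribute $O(\varepsilon)$ to $A$. So $A[\phi(z)]=O(\varepsilon)$.

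If $|z|\le\nu/\varepsilon$, we may assume by symmetry that $z=\xi-x_1$. Then
$$A[\phi(z)]-W'(\phi(z))=A\big[\phi(z)-\phi(\xi-x_1)\big].$$
The function in brackets is bounded and vanishes for $|x_1-\xi|\le2\nu/\varepsilon$. In the original variable it tends almost everywhere to $1_{S_r}-1_{(-\infty,r)}$. So the right side is $O(\varepsilon)$. For bounded $z$ it equals $\varepsilon(g_0(r)+o(1))$, because
$$\frac1\pi\int\frac{1_{S_r}(s)-1_{(-\infty,r)}(s)}{(s-r)^2}\,ds=\frac1\pi\Big[-\frac1{2r}+\sum_{j\ne0}\Big(\frac1{ja-2r}-\frac1{ja}\Big)\Big]=g_0(r).$$
In the plane the sum is absent. This proves (6).

**Lemma 5.** Fix $\delta>0$ and a large $K$. There are functions $V^\pm_\xi=\phi(z)+O(\tau)$, increasing in $\xi$, such that $\pm(V^\pm_\xi-\phi(z))\ge K\tau$ for $|z|\ge C$, and
$$\pm F[V^\pm_{\xi(t)}]\le-c\tau\qquad\text{whenever}\quad\dot\xi=O(\tau)\ \text{ and }\ \pm\big(\dot\xi/\tau-\mu g(\varepsilon\xi)\big)\ge\delta.$$

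*Proof.* Let $\chi(z)=\delta_1+2KQ(|z|/R)$. For large $R$, $\chi=\delta_1$ on the core and $A\chi=O(K/R)$. So, for $\delta_1>0$ small and then $R$ large,
$$L\chi\le\beta\delta_1/4-\beta\chi+\delta\phi'.$$
By Lemma 4, choose $\psi$ with $\max_I|g|\cdot\|L\psi+1-\mu\phi'\|_\infty\le\beta\delta_1/4$. Set
$$V^\pm_\xi=\phi(z)+\tau\Psi(z),\qquad\Psi=g(\varepsilon\xi)\psi\pm\chi.$$
Outside a fixed interval, $\Psi$ is constant in $z$, $\pm\Psi\ge K$, and $\partial_\xi V^\pm=\phi'+\tau\varepsilon g'/W''(0)>0$. Inside that interval, $\partial_\xi V^\pm=\phi'+O(\tau)>0$.

The fronts are at least $c/\varepsilon$ apart, so $A[\Psi(z)]=(A\Psi)(z)+O(\varepsilon)$. Taylor expansion of $W'$ gives
$$F[V^\pm]/\tau=e_0+g\,(L\psi+1-\mu\phi')+(\mu g-\dot\xi/\tau)\phi'\pm L\chi+o(1).$$
Hence
$$\pm F[V^\pm]/\tau\le|e_0|+\beta\delta_1/2-\beta\chi+o(1).$$
By (6), $|e_0|=o(1)$ for $|z|\le R$. For $|z|\ge R$ we have $|e_0|\le2\beta K$, since $K$ is large. In both cases the right side is at most $-\beta\delta_1/2+o(1)$. ∎

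Note that $V^+\ge K\varepsilon$ and $V^-\le1-K\varepsilon$. If $K$ is large in terms of $\delta$, then also $V^+\ge1$ for $z\ge\delta/(4\varepsilon)$ and $V^-\le0$ for $z\le-\delta/(4\varepsilon)$. For large $K$, prepared data therefore satisfy
$$u^0\le V^+_\xi\ \text{ if }\varepsilon\xi\ge r_0+\delta/2,\qquad u^0\ge V^-_\xi-\omega\ \text{ if }\varepsilon\xi\le r_0-\delta/2.$$
By (H2), $l'^{-3}\ll\varepsilon\le\tau$. So for safe $\xi$, the margin $c\tau$ in Lemma 5 absorbs the loss in Lemma 3.

*Proof of (c).* Use the slow time $T=\varepsilon\tau t$. It equals the original time in the first case, and $|f|$ times the original time in the second. For small $\delta$ take $I=[\delta,r_0+\delta]$, so that $\mu g+\delta<0$ on $I$. Solve
$$\frac{dr_\pm}{dT}=\mu g(r_\pm)\pm\delta,\qquad r_\pm(0)=r_0\pm\delta,$$
until the solutions reach $\delta$.

The upper barrier is $V^+_\xi$ with $\xi=r_+/\varepsilon$. Once $r_+=\delta$ we hold it fixed, which Lemma 5 allows.

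The lower barrier is $V^-_\xi-\omega$ with $\xi=J(r_-/\varepsilon)$, where $\kappa$ is so small that $\varepsilon\xi(0)\le r_0-\delta/2$. Lemma 5 applies because $g(\varepsilon\xi)\ge g(r_-)$, and the jumps are downwards. Once $r_-=\delta$ we use (2) instead.

Apply Lemma 1, let $\varepsilon\to0$, and then let $\delta\to0$. Without obstacles, omit $\omega$ and $J$. ∎

*Proof of (d).* Now $g(r_0)>0$. For small $\delta$ and $\kappa$, choose a constant safe $\xi$ with $r_0-2\delta\le\varepsilon\xi\le r_0-\delta$. Then $u\ge V^-_\xi-\omega$ for all time. Combine this with (2) and part (a), and let $\delta\to0$. ∎

## 6. A cusp at each obstacle: proof of (a)

We let an interface bow out on both sides of one obstacle. Curvature holds its arms, and the obstacle holds its tip. We then take a minimum over obstacles. Pinning by local supersolutions of this kind is familiar for sharp interfaces [2, 4].

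For $0<\theta\le1$ define
$$h(s)=\theta\langle s\rangle^{0.9},\qquad k(s)=\theta\langle s\rangle^{-1.1},\qquad m=(1+h'^2)^{-1/2},\qquad\zeta(x)=m(x_2)\big(x_1+h(x_2)\big).$$
In this section $c$ and $C$ are also independent of $\theta$.

**Lemma 6.** On $\mathbb R^2$,
$$A[\phi(\zeta)]-W'(\phi(\zeta))\le\big(C-c\,1_{\rm core}(\zeta)\log\langle x_2\rangle\big)\,k(x_2).$$

*Proof.* Fix $x$. Write $y=x+(p,q)$, $\varrho=\langle x_2\rangle$, $k=k(x_2)$, $m_0=m(x_2)$, and
$$n(y)=y_1+h(y_2),\qquad H(q)=h(x_2+q)-h(x_2)-h'(x_2)q.$$
The function $m_0(n-H)$ is affine with unit gradient. So $\phi(m_0(n-H))$ is a planar solution, and it agrees with $\phi(\zeta)$ at $x$. The quantity to be estimated is therefore $AD_1(x)+AD_2(x)$, where
$$D_1=\phi(m_0n)-\phi(m_0(n-H)),\qquad D_2=\phi(m(y_2)n)-\phi(m_0n).$$
Both functions vanish at $x$.

*The term $D_1$.* It has the sign of $H$, with $|D_1|\le C|H|$ and $\int|D_1|\,dp=|H|$. We have
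$$|H|\le Ckq^2\ \text{ for }|q|\le\varrho/2,\qquad|H|\le Ck\varrho|q|\ \text{ for }|q|\ge\varrho/2.$$
The region $|q|\ge\varrho/2$ thus contributes at most $\int_{|q|\ge\varrho/2}|H||q|^{-3}dq\le Ck$. If $\varrho\le10$, the remaining region also contributes at most $Ck$.

Suppose $\varrho\ge10$. Since $h''(s)=0.9\,\theta(1-s^2/10)\langle s\rangle^{-3.1}$, we have $H\le-ckq^2$ for $|q|\le\varrho/2$. So that region contributes negatively.

If also $\zeta(x)$ is in the core, then $|n(x)|\le2M$. For $1\le|q|\le\varrho/2$ write
$$D_1=-\int_0^{|H|}m_0\,\phi'(m_0(n+s))\,ds.$$
Here $n+s=p+O(|q|)$. Integrating over $|p|\le C|q|$, with $C$ large, therefore gives at most $-c|H|$. The contribution of this set is at most
$$-ck\int_1^{\varrho/2}\frac{dq}q=-ck\log(\varrho/2).$$

*The term $D_2$.* We have $\frac12\le m\le1$ and
$$1-m(s)\le C\theta\langle s\rangle^{-0.2},\qquad|m'(s)|+|m''(s)|\le C\theta\langle s\rangle^{-1.2}.$$
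Write $D_2=\int_{m_0}^{m(y_2)}P(n,s)\,ds$ with $P(n,s)=n\phi'(sn)$. On $\mathbb R\times[\frac12,1]$ we have $|P|\le C\langle n\rangle^{-1}$ and $|\nabla P|\le C\langle n\rangle^2$. So $P$ is bounded and uniformly $\frac13$-Hölder continuous there.

For $|y-x|\le1$ it follows that
$$D_2=m'(x_2)P(n(x),m_0)\,q+O(k|y-x|^{4/3}).$$
The linear term cancels in $A$, and the remainder contributes $O(k)$. The region $|y-x|\ge1$ contributes at most
$$C\int\frac{|m(x_2+q)-m_0|}{\langle q\rangle^2}\,dq\le C\theta\varrho^{-1.2}\log(2\varrho)\le Ck.$$
Here we used the bound on $m'$ for $|q|\le\varrho/2$, and the bound on $1-m$ otherwise. ∎

### One obstacle

Note that $1/\varepsilon=\lambda l^2$ and $\sigma=fl^{-2}$. Suppose there is a centre at the origin. Put $\delta=l^{-1.4}$ and
$$Z=\phi(\zeta)+e,\qquad e=Kk(x_2/R_0)+\delta+Q(|x|/l^{1.5}).$$
Splitting the integral at distance $\langle s\rangle/2$ shows that $|Ak(s)|\le C\theta\langle s\rangle^{-2}\le Ck(s)$. The cutoff contributes $O(l^{-1.5})=o(\delta)$ to $Ae$. So for a large fixed $R_0$,
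$$Ae+\sigma\le\beta e/2.$$
Since $e\ge Kk(x_2)$, we can fix $K$ so that $\beta e/2$ dominates the term $Ck$ in Lemma 6. Both $K$ and $R_0$ are independent of $\theta$. By (3), wherever $e\le2\eta$,
$$F[Z]\le1_{\rm core}(\zeta)\,\big(Ce-c\,k(x_2)\log\langle x_2\rangle\big).\tag{7}$$

**Claim.** Let $\theta$ be small. Then $F[Z]\le G[Z]$ at every point off $O$ where $Z\le1+\delta$ and one of the following holds:
$$\text{(i) }|x|\le l^{1.2},\qquad\text{(ii) }\zeta\ge M,\qquad\text{(iii) }Z\le\eta.$$

In cases (ii) and (iii), $e\le2\eta$ and $\zeta$ is outside the core, so $F[Z]\le0$. In case (i) the cutoff vanishes and $\delta\le k(x_2)$, so $e\le Ck(x_2)\le2\eta$. The right side of (7) is then at most $C\theta$, and it is positive only in a disc whose radius does not depend on $\theta$. In that disc $G[Z]\ge c$, because $Z\ge\phi(-1)$ on the obstacle. This proves the claim.

### Many obstacles

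Translate a given point outside $\overline S$ to the origin. Choose $r>0$ with $B_{2r}\cap S=\emptyset$ in the original variables, and put $R=r/\varepsilon\ge l^2$.

For $y\in Y\cap\overline{B_R}$, let $x'$ denote $x-y$ in an orthonormal frame with first axis $y/|y|$ (any frame if $y=0$). Set
$$Z_y(x)=Z(x'),\qquad\bar u=\min\Big\{1+\delta,\ \min_{y\in Y\cap\overline{B_R}}Z_y\Big\}.$$
We first show that
$$\bar u\le K\theta+o(1)\le\eta\qquad\text{on }B_{R-4Nl}.\tag{8}$$
Given $x$ in this disc, move radially outwards by $3Nl$ and choose a centre $y$ within $Nl$ of the resulting point. Then $|x|+2Nl\le|y|\le R$ and $|x'|\le4Nl$. Hence $x_1'\le-2Nl$, while $h(x_2')=O(l^{0.9})$. So $\zeta(x')\to-\infty$, which gives (8).

Next we show that $F[\bar u]\le G[\bar u]$ off $O$. The constant $1+\delta$ satisfies this inequality. Suppose the minimum at $x$ is attained by $Z_y$. Then $Z(x')\le1+\delta$, so $|x'|\le l^{1.5}$. If (i) or (ii) holds at $x'$, the claim applies.

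Otherwise $|x'|\ge l^{1.2}$ and $x_1'+h(x_2')\le2M$. Considering the cases $|x_2'|\ge|x'|/2$ and $|x_1'|\ge|x'|/2$ gives
$$x_1'\le-c\theta|x'|^{0.9}.$$
If $|y|\le R/2$, then $x\in B_{R-4Nl}$. If $|y|\ge R/2$, the same holds because
$$|x|\le|y|+x_1'+\frac{|x'|^2}{2|y|}\le R-|x'|^{0.9}\big(c\theta-l^{-0.35}\big)\le R-\tfrac12c\theta\,l^{1.08}.$$
By (8), case (iii) then holds, and the claim applies again.

Finally, $\bar u\ge\delta\gg\varepsilon$ everywhere, and $\bar u=1+\delta$ outside $B_{R+l^{1.5}}$. So $\bar u\ge u^0$, and Lemma 1 gives $u\le\bar u$ for all time. Since $\theta$ can be arbitrarily small, (8) and (2) prove (a). ∎

## 7. The theorem of Dondl, Kurzke and Wojtowytsch

**Convergence of the initial energies.** Work on the torus under the assumptions of [3], and let $S$ be a strip or the complement of a closed disc. We show that the data can be chosen with $E_\varepsilon(u^0_\varepsilon)\to E(1_S)$.

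Fix $\delta>0$. By truncation, dilation, mollification and cutoff, the problem defining $\alpha$ has a continuous competitor $U$ with energy at most $\alpha+\delta$, with $0\le U\le1$, and with $U=1$ outside some $B_\rho$. Let $\chi_\varepsilon$ be the mollification of $1_S$ with radius $\varepsilon$. Let $u^0_\varepsilon$ be the minimum of $\chi_\varepsilon$ and the functions $U((\cdot-x)/\varepsilon)$, over the centres $x$ within $2\varepsilon$ of $S$. These data are prepared for $S$.

With $n$ the unit normal to $\partial S$,
$$\int_{\mathbb T}|\chi_\varepsilon(\cdot+y)-\chi_\varepsilon|^2\le\min\{1,C|y|/\varepsilon\}\int_{\partial S}|y\cdot n|,$$
and the left side is also at most $a^2$. Moreover,
$$\int_{\varepsilon<|y|<1}\frac{|y\cdot n|}{|y|^3}\,dy=4\lambda,\qquad\int_{\mathbb T}W(\chi_\varepsilon)=O(\varepsilon).$$
Hence $E_\varepsilon(\chi_\varepsilon)\le\operatorname{Per}(S)/(2\pi)+o(1)$.

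The energy of a minimum is at most the sum of the energies. There are $(\Lambda|S|+o(1))\lambda/\varepsilon$ relevant centres, each costing at most $(\alpha+\delta)\varepsilon/\lambda$. Thus
$$\limsup E_\varepsilon(u^0_\varepsilon)\le E(1_S)+\delta\Lambda|S|.$$
For a given force, let $\delta=\delta_\varepsilon\to0$ slowly enough that the conclusions of (a), (c) and (d) persist. This diagonal choice does not depend on $c_\varepsilon$, because the conclusions are uniform in time. Since $E$ is the Γ-limit, the resulting data satisfy $E_\varepsilon(u^0_\varepsilon)\to E(1_S)$. This is the only use of Γ-convergence in the paper.

**Item 1.** The gradient flow of $E$ shrinks every strip at a speed proportional to $\Lambda\alpha>0$. By (d), a strip with $r_0>a/4$ and $f=0$ is stationary in the limit on every time scale.

Now let $S$ be the complement of a disc. Mean curvature flow shrinks the disc, but by (a) every limit vanishes on the whole initial disc for all time.

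If the radius is less than $a/4$, we also recover [3, Corollary 4.7]. The lower barrier in (d) only requires $S$ to contain the strip. Applied in both coordinate directions, it confines the hole to its circumscribed square. So the hole cannot become a concentric disc of any other radius, as it would under the gradient flow of $E$ for every non-critical radius.

**Item 2.** By (b) with $d'=d$, a straight aligned interface is stationary in the limit if $c_\varepsilon\gg\sqrt{\varepsilon\lambda}$. It moves with speed bounded above and below if $c_\varepsilon$ is comparable to $\sqrt{\varepsilon\lambda}$. By (c), two sufficiently close interfaces, in the plane or on the torus, follow the obstacle-free law on the scale $c_\varepsilon=1/\lambda$.

**Item 3.** By (a), neither curvature nor a bounded force enlarges the slipped region. By (d), strips stay at rest on every time scale for each fixed $f>0$, in particular for $f<f_0$, and also for $1/\lambda\ll f_\varepsilon\le C$. By (c), a negative force moves them exactly as it would without obstacles. ∎

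## References

1. X. Cabré and J. Solà-Morales, *Layer solutions in a half-space for boundary reactions*, Comm. Pure Appl. Math. 58 (2005), 1678–1732.
2. L. Courte, P. Dondl and M. Ortiz, *A proof of Taylor scaling for curvature-driven dislocation motion through random arrays of obstacles*, arXiv:2106.00798.
3. P. W. Dondl, M. W. Kurzke and S. Wojtowytsch, *The effect of forest dislocations on the evolution of a phase-field model for plastic slip*, Arch. Ration. Mech. Anal. (2019); arXiv:1707.07515. Statements and numbering refer to the arXiv version.
4. N. Dirr, P. W. Dondl and M. Scheutzow, *Pinning of interfaces in random media*, arXiv:0911.4254.
5. X. Fernández-Real and X. Ros-Oton, *Regularity theory for general stable operators: parabolic equations*, J. Funct. Anal. 272 (2017), 4165–4221.
6. P. C. Fife and J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Ration. Mech. Anal. 65 (1977), 335–361.
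7. A. Garroni and S. Müller, *A variational model for dislocations in the line tension limit*, Arch. Ration. Mech. Anal. 181 (2006), 535–578.
8. M. d. M. González and R. Monneau, *Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one*, Discrete Contin. Dyn. Syst. 32 (2012), 1255–1286.
9. C. Imbert and P. E. Souganidis, *Phasefield theory for fractional diffusion-reaction equations and applications*, arXiv:0907.5524.
10. S. Patrizi and E. Valdinoci, *Crystal dislocations with different orientations and collisions*, Arch. Ration. Mech. Anal. 217 (2015), 231–261.
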